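\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The determinantal representation of a reciprocal linear space]{A short proof of the determinantal representation of a reciprocal linear space}
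\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kummer and Vinzant showed that a real reciprocal linear space has a definite Liv\v{s}ic-type determinantal representation whose size is its degree, and hence that its Chow form is a symmetric determinant. We prove their theorem using only linear algebra and the definition of degree by the Hilbert polynomial. The proof matches an upper and a lower bound on the Hilbert series of one ideal, which is generated by the monomials of the bases of the matroid. It also identifies this ideal, up to a shift in degree, as a rank-one Ulrich module.
\end{abstract}

\maketitle

Let $\L\subseteq\C^n$ be a $d$-dimensional linear space that lies in no coordinate hyperplane. Inverting all coordinates produces its \textbf{reciprocal linear space}
\[
\L^{-1} \ = \ \overline{\{[x^{-1}] \ : \ x\in\L\cap(\C^*)^n\}} \ \subseteq \ \P^{n-1}(\C),
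\quad\text{where } x^{-1}=(x_1^{-1},\ldots,x_n^{-1}).
\]
Terao \cite{Ter} computed the Hilbert series of this variety, and Proudfoot and Speyer \cite{PS} degenerated it to the broken circuit complex of the matroid of $\L$. It has recently become the basis of a theory of principal determinants for matroids \cite{MT}. When $\L$ is real, a theorem of Varchenko \cite{Var95} implies that $\L^{-1}$ is hyperbolic with respect to $\L^\perp$, in the sense of Shamovich and Vinnikov \cite{SV}.

Kummer and Vinzant \cite{KV} certified this hyperbolicity by an explicit symmetric matrix $\varphi_\alpha$ with entries in $\bigwedge^d\R^n$, whose determinant is the Chow form of $\L^{-1}$. They first exhibit a kernel vector at a general point of $\L^{-1}$. The main difficulty is then to show that the size $k$ of the matrix is $\deg(\L^{-1})$ and that no other points carry a kernel. For this they construct a partial order on bases, which bounds $k$ by the number of facets of the broken circuit complex. They identify that number with the degree by the Gr\"obner degeneration of \cite{PS}, and conclude with the results of \cite{SV} on the dimension and degree of degeneracy loci.

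The proof below needs none of these three ingredients. We regard the $k$ entries of the kernel vector as generators of an ideal $J$ in the coordinate ring of $\L^{-1}$. The kernel equations say that they generate $J$ even over a polynomial ring in $d$ variables. A short induction shows that $J$ is too large for them to satisfy any relation over that ring. So $J$ is free, and both the degree and the degeneracy locus can be read off from this.

Several ingredients have earlier sources. The matrix $\varphi_\alpha$ and the kernel vector of Lemma~\ref{lem:kernel} are from \cite{KV}; compare also the special vectors of \cite{Var06}. The matrices of Lemma~\ref{lem:eigen} come from \cite[\S2]{SV}, and Kummer and Shamovich \cite{KuSh} use them to pass to Ulrich modules. Brion and Vergne \cite{BV} studied $J$ as a module over differential operators, and its Hilbert series appears in \cite[\S2]{Ter}. Thus Lemma~\ref{lem:count} is one half of a known equality. Its proof is a deletion--contraction argument of the kind that is standard for Orlik--Solomon algebras \cite[Ch.~3]{OT}, and that Scholten and Vinzant \cite[Prop.~4.1]{SchV} carry out for $\deg(\L^{-1})$ by a flat degeneration. Our contribution is to derive the theorem from the freeness of $J$ under multiplication. All three lemmas are proved in full.

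Section~\ref{sec:background} fixes definitions. Section~\ref{sec:proof} proves the theorem and deduces the formula for the Chow form. In Section~\ref{sec:Ulrich} we record the Ulrich module that the proof provides.

\section{Background on determinantal representations and Hilbert series}\label{sec:background}

For $I=\{i_1<\cdots<i_d\}\subseteq[n]$, write $e_I=e_{i_1}\wedge\cdots\wedge e_{i_d}$ and $w^I=\prod_{i\in I}w_i$. The coefficient of $e_I$ in $p\in\bigwedge^d\C^n$ is $p_I$. We put $\1=e_1+\cdots+e_n$ and identify $\bigwedge^n\C^n$ with $\C$ by $e_{[n]}\mapsto1$. Each $w\in\C^n$ defines an endomorphism $\diag_w\colon e_I\mapsto w^Ie_I$ of the exterior algebra, which respects wedge products.

We view $\varphi\in\bigwedge^d\R^n\otimes\Sym_k(\R)$ as a symmetric $k\times k$ matrix with entries in $\bigwedge^d\R^n$, and take wedge products entry by entry. For $w\in\C^n$ this gives a linear map $\varphi\wedge w\colon\C^k\to(\bigwedge^{d+1}\C^n)^k$. For $\beta\in\bigwedge^{n-d}\C^n$ it gives a symmetric scalar matrix $\varphi\wedge\beta$.

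\begin{Def}[\cite{SV}, {\cite[Def.~2.1]{KV}}]
The tensor $\varphi$ is \textbf{nondegenerate} if $\varphi\wedge\beta$ is invertible for the Pl\"ucker vector $\beta$ of some $(n-d)$-dimensional subspace of $\R^n$. It is \textbf{definite} at that subspace if $\varphi\wedge\beta$ is positive or negative definite. A nondegenerate $\varphi$ is a \textbf{Liv\v{s}ic-type determinantal representation} of a $(d-1)$-dimensional variety $X$ if
\[
X \ = \ \{[w]\in\P^{n-1}(\C) \ : \ \ker(\varphi\wedge w)\neq0\}.
\]
\end{Def}

The set on the right is the \textbf{degeneracy locus} of $\varphi$. It is defined by the vanishing of minors, so it is Zariski closed.

The \textbf{Hilbert series} of a graded vector space $V$ is $\Hilb(V)=\sum_m\dim(V_m)t^m$. We compare such series coefficient by coefficient, and we abbreviate
\[
\tau \ = \ t+t^2+t^3+\cdots, \qquad\text{so that}\qquad \tau^d \ = \ \sum_{m\geq d}\binom{m-1}{d-1}t^m.
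\]
Over a polynomial ring in $d$ variables, a free module with $k$ generators of degree $d$ has Hilbert series $k\tau^d$. A projective variety with homogeneous coordinate ring $R$ has dimension $d-1$ and \textbf{degree} $k$ exactly when $\dim R_m\sim k\,m^{d-1}/(d-1)!$ as $m\to\infty$.

\section{The determinantal representation of a reciprocal linear space}\label{sec:proof}

Let $\L\subseteq\C^n$ be a $d$-dimensional subspace with Pl\"ucker vector $\alpha\in\bigwedge^d\C^n$. A $d$-subset $I\subseteq[n]$ is a \textbf{basis} of the matroid of $\L$ if $\alpha_I\neq0$, that is, if the functions $x_i$ with $i\in I$ are coordinates on $\L$. Let $\B(\L)$ be the set of bases, and define
\[
\H(\L) \ = \ \Bigl\{p\in\bigwedge\nolimits^d\C^n \ : \ p\wedge\1=0 \ \text{ and } \ p_I=0 \text{ for all } I\notin\B(\L)\Bigr\}.
\]
This space carries the symmetric bilinear map
\begin{equation}\label{eq:phi}
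\varphi_\alpha(p,q) \ = \ \sum_{I\in\B(\L)}\frac{p_I\,q_I}{\alpha_I}\,e_I \ \in \ \bigwedge\nolimits^d\C^n.
\end{equation}
If $\alpha$ is real, then a real basis $h_1,\ldots,h_k$ of $\H(\L)$ turns $\varphi_\alpha$ into the matrix $(\varphi_\alpha(h_r,h_s))_{r,s}$ in $\bigwedge^d\R^n\otimes\Sym_k(\R)$. The condition $p\wedge\1=0$ holds exactly when $p$ has the form $\gamma\wedge\1$. So $\H(\L)$ is the complexification of the space $\H_\B$ of \cite[\S3]{KV}, and $\varphi_\alpha$ is the tensor defined there.

\begin{thm}[Kummer--Vinzant {\cite[Thm.~3.1]{KV}}]\label{thm:main}
Suppose that the $d$-dimensional space $\L\subseteq\C^n$ is defined over $\R$ and lies in no coordinate hyperplane. Let $\alpha$ be a real Pl\"ucker vector of $\L$ and let $k=\dim\H(\L)$. Then $\deg(\L^{-1})=k$, and $\varphi_\alpha\in\bigwedge^d\R^n\otimes\Sym_k(\R)$ is a Liv\v{s}ic-type determinantal representation of $\L^{-1}$. Moreover, $\varphi_\alpha$ is definite at $\L^\perp$.
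\end{thm}

Definiteness is visible in suitable coordinates. Choose an orthonormal basis $v_1,\ldots,v_n$ of $\R^n$ such that $v_1,\ldots,v_d$ span $\L$ and $v_1\wedge\cdots\wedge v_n=e_{[n]}$. The theorem is unaffected by rescaling $\alpha$ or changing the real basis of $\H(\L)$. We therefore take $\alpha=v_1\wedge\cdots\wedge v_d$, and we take $h_1,\ldots,h_k$ to be orthonormal for the form $\sum_Ip_Iq_I$. This basis identifies $\H(\L)$ with $\C^k$.

Let $\beta=v_{d+1}\wedge\cdots\wedge v_n$, a Pl\"ucker vector of $\L^\perp$. The $d$-fold wedge products of the $v_i$ form an orthonormal basis of $\bigwedge^d\R^n$. When $e_I$ is expanded in this basis, the coefficient of $\alpha$ equals both $e_I\wedge\beta$ and $\alpha_I$. Hence $\varphi_\alpha(p,q)\wedge\beta=\sum_Ip_Iq_I$, or in matrix form
\begin{equation}\label{eq:definite}
\varphi_\alpha\wedge\beta \ = \ \Id_k.
\end{equation}
Thus $\varphi_\alpha$ is definite at $\L^\perp$, and so it is nondegenerate.

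For the other claims, let $S=\C[w_1,\ldots,w_n]$ and let $R=S/\mathcal I(\L^{-1})$ be the homogeneous coordinate ring of $\L^{-1}$. The substitution $w_i=x_i^{-1}$ identifies $R$ with a ring of rational functions on $\L$. In particular, $R$ is a domain. Our main object is the graded ideal
\[
J(\L) \ = \ \bigl(\,w^I \ : \ I\in\B(\L)\,\bigr) \ \subseteq \ R.
\]
Let $y_1,\ldots,y_n\in S$ be the linear forms defined by $w=\sum_jy_j(w)v_j$. They generate $S$, and we put $P=\C[y_1,\ldots,y_d]\subseteq S$. We will show that $J(\L)$ is a free $P$-module of rank $k$. The first two lemmas produce $k$ generators, and the third rules out relations among them.

\begin{lem}\label{lem:kernel}
If $w\in(\C^*)^n$ and $w^{-1}\in\L$, then $\diag_w(\alpha)$ is a non-zero element of $\H(\L)$ that lies in $\ker(\varphi_\alpha\wedge w)$.
\end{lem}

\begin{proof}
The non-zero coordinates of $\diag_w(\alpha)$ are exactly those indexed by $\B(\L)$, and $\diag_w(\alpha)\wedge\1=\diag_w(\alpha\wedge w^{-1})=0$. For every $q\in\H(\L)$, formula \eqref{eq:phi} gives
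\[
\varphi_\alpha(\diag_w(\alpha),q)\wedge w \ = \ \diag_w(q)\wedge w \ = \ \diag_w(q\wedge\1) \ = \ 0. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:eigen}
There are symmetric $k\times k$ matrices $A_1,\ldots,A_n$, whose entries are real linear forms in $y_1,\ldots,y_d$, such that
\[
A_j(w)\,p \ = \ y_j(w)\,p \qquad\text{for all } j\in[n],\ w\in\C^n \text{ and } p\in\ker(\varphi_\alpha\wedge w).
\]
\end{lem}

\begin{proof}
For $j\leq d$, take $A_j=y_j\Id_k$. For $j>d$, let $\delta$ be the wedge product of the $v_l$ with $l>d$ and $l\neq j$, with the sign chosen so that $v_j\wedge\delta=\beta$. Put $A_j=-\sum_{i\leq d}y_i\,(\varphi_\alpha\wedge v_i\wedge\delta)$. Expanding $w=\sum_iy_i(w)v_i$ and using \eqref{eq:definite}, we get
\[
\varphi_\alpha\wedge w\wedge\delta \ = \ y_j(w)\Id_k-A_j(w).
\]
The left side annihilates $\ker(\varphi_\alpha\wedge w)$.
\end{proof}

\begin{lem}\label{lem:count}
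Every subspace $\L\subseteq\C^n$ of dimension $d\geq1$ that lies in no coordinate hyperplane satisfies
\[
\Hilb(J(\L)) \ \geq \ \dim\H(\L)\cdot\tau^d.
\]
\end{lem}

\begin{proof}
We use induction on $n$. If $n=d$, then $\dim\H(\L)=1$ and $J(\L)=(w_1\cdots w_n)\subset S$ has Hilbert series $\tau^d$.

Let $n>d$. After permuting coordinates, some basis omits $n$. The projection $\pi\colon\C^n\to\C^{n-1}$ that forgets $x_n$ is then injective on $\L$. The deletion $\L'=\pi(\L)$ and the contraction $\L''=\pi(\L\cap\{x_n=0\})$ have dimensions $d$ and $d-1$, and
\[
\B(\L')=\{I\in\B(\L) : n\notin I\},\qquad \B(\L'')=\{I\setminus\{n\} : I\in\B(\L),\ n\in I\}.
\]
Write $\1=\1'+e_n$, and write $p\in\H(\L)$ as $p'+p''\wedge e_n$, where $p'$ and $p''$ do not involve $e_n$. Then
\[
0 \ = \ p\wedge\1 \ = \ p'\wedge\1'+(p'-p''\wedge\1')\wedge e_n.
\]
So $p\mapsto p'$ maps $\H(\L)$ to $\H(\L')$, and $p\mapsto p''$ embeds the kernel of this map in $\H(\L'')$. Hence
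\begin{equation}\label{eq:Hrec}
\dim\H(\L) \ \leq \ \dim\H(\L')+\dim\H(\L'').
\end{equation}
The induction hypothesis applies to $\L'$, and identifying $\L$ with $\L'$ gives $J(\L')\subseteq J(\L)$.

Suppose first that $\L''\subseteq\{x_j=0\}$ for some $j<n$. Then no $q\in\H(\L'')$ involves $e_j$, so the part of $q\wedge\1'=0$ that involves $e_j$ is $q\wedge e_j$. This forces $q=0$. Thus $\H(\L'')=0$, and the claim follows from \eqref{eq:Hrec} and the claim for $\L'$.

Otherwise the induction hypothesis also applies to $\L''$, and the rational functions $w_i=x_i^{-1}$ with $i<n$ can be restricted to $\L\cap\{x_n=0\}\cong\L''$. Among the monomials in $w_1,\ldots,w_{n-1}$ that are divisible by $w^K$ for some $K\in\B(\L'')$, choose a set $G$ that restricts to a vector space basis of $J(\L'')$. The products $w_n^rg$ with $r\geq1$ and $g\in G$ lie in $J(\L)$, and they are linearly independent modulo $J(\L')$. Indeed, suppose that a non-trivial combination of them equals an element of $J(\L')$, and let $r$ be the largest exponent of $w_n$ that occurs. Multiplying by $x_n^r$ and setting $x_n=0$ leaves a non-trivial relation among the restrictions of the elements of $G$, which is impossible. Therefore
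\[
\Hilb(J(\L)) \ \geq \ \Hilb(J(\L'))+\tau\Hilb(J(\L'')) \ \geq \ \bigl(\dim\H(\L')+\dim\H(\L'')\bigr)\,\tau^d,
\]
and \eqref{eq:Hrec} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Definiteness and nondegeneracy were shown in \eqref{eq:definite}. Write $J=J(\L)$, and let $u$ be the column vector with entries
\[
u_s \ = \ \sum_{I\in\B(\L)}(h_s)_I\,\alpha_I\,w^I \ \in \ J_d, \qquad s=1,\ldots,k.
\]
At a point $w\in(\C^*)^n$ with $w^{-1}\in\L$, these are the coordinates of $\diag_w(\alpha)\in\H(\L)$ in the orthonormal basis $h_1,\ldots,h_k$. Lemmas~\ref{lem:kernel} and~\ref{lem:eigen} thus give the following identities at all such points, and hence in $R$:
\begin{equation}\label{eq:key}
\alpha_Iw^I \ = \ \sum_s(h_s)_I\,u_s \qquad\text{and}\qquad y_j\,u \ = \ A_j\,u.
\end{equation}
By the first identity, $Pu_1+\cdots+Pu_k$ contains the generators of $J$. By the second, it is closed under multiplication by $y_1,\ldots,y_n$. So it equals $J$. This presents $J$ as a graded quotient of a free $P$-module with Hilbert series $k\tau^d$. Since $\Hilb(J)\geq k\tau^d$ by Lemma~\ref{lem:count}, the quotient map is an isomorphism:
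\begin{equation}\label{eq:free}
J \text{ is a free $P$-module with basis } u_1,\ldots,u_k.
\end{equation}

We can now compute the degree. We have $J_m\subseteq R_m$, and multiplication by $w^I$ for any $I\in\B(\L)$ embeds $R_m$ in $J_{m+d}$. Hence
\[
k\binom{m-1}{d-1} \ \leq \ \dim R_m \ \leq \ k\binom{m+d-1}{d-1} \qquad\text{for } m\geq d,
\]
so $\L^{-1}$ has dimension $d-1$ and degree $k$.

The degeneracy locus of $\varphi_\alpha$ is closed, so it contains $\L^{-1}$ by Lemma~\ref{lem:kernel}. For the reverse inclusion, note that by \eqref{eq:free} the only $k\times k$ matrix over $P$ that annihilates $u$ is zero. By \eqref{eq:key}, this applies to $A_iA_j-A_jA_i$, so the matrices $A_j$ commute. It then applies to $f(A_1,\ldots,A_n)$ for every form $f(y_1,\ldots,y_n)\in\mathcal I(\L^{-1})$. Now let $w\neq0$ and $0\neq p\in\ker(\varphi_\alpha\wedge w)$. For each such $f$, Lemma~\ref{lem:eigen} gives
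\[
f(y_1(w),\ldots,y_n(w))\,p \ = \ f(A_1(w),\ldots,A_n(w))\,p \ = \ 0.
\]
Thus all of $\mathcal I(\L^{-1})$ vanishes at $w$, and $[w]\in\L^{-1}$.
\end{proof}

The passage to the Chow form is the same as in \cite[Prop.~2.2, Cor.~3.7]{KV}. It uses the classical fact by which that form is defined \cite[Ch.~3, Props.~2.1 and~2.2]{GKZ}. If $X\subsetneq\P^{n-1}(\C)$ is irreducible of dimension $d-1$, then the spaces $\M\in\Gr(n-d,n)$ that meet $X$ form an irreducible hypersurface. Its ideal in the Pl\"ucker coordinate ring is generated by one form of degree $\deg(X)$, the \textbf{Chow form} of $X$.

\begin{cor}\label{cor:chow}
In the setting of Theorem~\ref{thm:main}, let $d<n$ and put $c_I=((h_1)_I,\ldots,(h_k)_I)^T\in\R^k$. As a polynomial in the Pl\"ucker vector $\mu$ of $\M\in\Gr(n-d,n)$, the Chow form of $\L^{-1}$ is
\[
\det(\varphi_\alpha\wedge\mu) \ = \ \det\biggl(\,\sum_{I\in\B(\L)}\frac{e_I\wedge\mu}{\alpha_I}\,c_Ic_I^T\biggr).
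\]
Here the numbers $e_I\wedge\mu$ are the Pl\"ucker coordinates of $\M^\perp$.
\end{cor}

\begin{proof}
The two matrices agree by \eqref{eq:phi}. If $w\in\M$ and $[w]\in\L^{-1}$, then $\mu=w\wedge\delta$ for some $\delta$, so $\varphi_\alpha\wedge\mu$ is singular by Theorem~\ref{thm:main}. The Chow form therefore divides the determinant. The determinant is non-zero at $\L^\perp$, and both forms have degree $k$, so they agree up to a non-zero scalar.
\end{proof}

\begin{example}
Let $\L=\{x_1+x_2+x_3=0\}\subset\C^3$, with $\alpha=e_{12}-e_{13}+e_{23}$. In the (non-orthonormal) basis $e_1\wedge\1$, $e_2\wedge\1$ of $\H(\L)$, we have
\[
\varphi_\alpha\wedge w \ = \ \begin{pmatrix} w_2+w_3 & -w_3\\ -w_3 & w_1+w_3\end{pmatrix}.
\]
The determinant $w_1w_2+w_1w_3+w_2w_3$ defines the conic $\L^{-1}$. On this conic, the kernel vector $\diag_w(\alpha)$ has coordinates $(-w_1w_3,\,w_2w_3)$, and these generate $J(\L)$. In Lemma~\ref{lem:count}, we have $\L'=\C^2$ and $\L''=\C\cdot(1,-1)$, and we may take $G=\{w_1^a : a\geq1\}$. The induction produces the independent monomials $w_1^aw_2^b$ and $w_1^aw_3^r$ with $a,b,r\geq1$. They are counted by $2\tau^2$, so by \eqref{eq:free} they form a vector space basis of $J(\L)$. \hfill$\diamond$
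\end{example}

\section{An explicit Ulrich module}\label{sec:Ulrich}

A finitely generated graded $S$-module is \textbf{Ulrich} if it is Cohen--Macaulay, is generated in degree zero, and has as many minimal generators as its multiplicity. In \cite[\S6]{KV}, such a module on $\L^{-1}$ is obtained by applying the correspondence of \cite{KuSh} to Theorem~\ref{thm:main}. In the proof above the module comes first, and it has a simple description.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, the ideal $J(\L)$, regraded so that its generators have degree zero, is an Ulrich module. It has annihilator $\mathcal I(\L^{-1})$ and rank one over $R$. In the $P$-basis $u_1,\ldots,u_k$, the linear forms $y_1,\ldots,y_n$ act by the commuting symmetric matrices $A_1,\ldots,A_n$, which have real coefficients.
\end{cor}

\begin{proof}
By \eqref{eq:free}, the module $J(\L)$ has dimension $d$ and multiplicity $k$, and $y_1,\ldots,y_d$ is a regular sequence on it. So it is Cohen--Macaulay. It is generated by its lowest graded piece, which has dimension $k$. As a non-zero ideal in the domain $R$, it has rank one and annihilator $\mathcal I(\L^{-1})$. The last assertion follows from \eqref{eq:key} and Lemma~\ref{lem:eigen}.
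\end{proof}

\end{document}
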